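\documentclass[aps,pre,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Lt}{\widetilde{\mathcal{L}}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}

\begin{document}

\title{A Sum Rule for the Structure Factor of Domain Chaos and Rigorous Bounds on Its Half-Width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The width of the structure factor (SF) of rotating Rayleigh-B\'enard convection is bounded directly from the Boussinesq equations, without a closure or an assumed line shape. The result holds for every solution of small amplitude between rigid plates, at any Prandtl number and rotation rate with a stationary onset, uniformly in the size of the periodic sample. A sum rule fixes the mean-square distance $\sigma_c^2$ of the wave number from its critical value. To leading order it confines $\xi_0^2\sigma_c^2$ between $\eps-g_{\max}I/6$ and $\eps-g_{\min}I/6$. Here $\eps$ is the distance from onset, $\xi_0^2$ is the curvature of the neutral curve, $g_{\min}$ and $g_{\max}$ are the extremes of the symmetrized Landau coupling, and $I=\av{\psi^4}/\av{\psi^2}$ is a single-pixel statistic of the pattern $\psi$.

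If $g_{\min}>0$, or if $I=O(\eps)$, the correlation length $\xi$ is at least of order $\eps^{-1/2}$ and the correlation time is at least of order $\eps^{-1}$. Thus $\xi\sim\eps^{-\nu}$ requires $\nu\geq1/2$, and the value $1/4$ found by Fourier analysis of experiments cannot be asymptotic. When $\nu=1/2$, the Lorentzian and Swift-Hohenberg forms are excluded as scaling functions. A matching lower bound on the width is false for some solutions and is obtained only under an explicit condition on $I$.

The broadening of the SF by a finite image is also calculated. It can be removed exactly from the moments, for an image of any size.
\end{abstract}
\maketitle

\section{Introduction}

Close to the threshold of a pattern-forming instability the flow is weak, and its statistical properties are expected to obey simple scaling laws in $\eps=R/R_c-1$, where $R$ is the Rayleigh number \cite{CH}. Few chaotic states persist close enough to threshold to test this expectation. One of them occurs in Rayleigh-B\'enard convection with rotation about a vertical axis. Above a critical rotation rate, rolls are unstable to rolls of another orientation \cite{KL,CB}, and the layer breaks into patches that continually replace one another \cite{BH}. This state is called domain chaos.

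Ginzburg-Landau (GL) and Swift-Hohenberg (SH) models of domain chaos \cite{TC,CMT} predict that the inverse half-width $\xi$ of the structure factor (SF) varies as $\eps^{-\nu}$ with $\nu=1/2$. They also predict a characteristic frequency proportional to $\eps^{\mu}$ with $\mu=1$. Hu et al.\ measured considerably smaller exponents, with $\nu$ near $1/4$ \cite{HEA}.

Laveder et al.\ lowered $\nu$ in a model by adding noise \cite{LPPS}, and Cross et al.\ related the low value to the size of the sample \cite{CLM}. Becker et al.\ traced the low value of $\mu$ to the centrifugal force \cite{BSCA}. Becker and Ahlers \cite{BA} found that the Fourier-transform (FT) estimate of the SF is distorted by the limited size of the image. With the maximum entropy method (MEM) they obtained $\nu\simeq0.46$, and $\beta\simeq0.63$ for the peak height $B\sim\eps^\beta$, whereas the FT gave $0.25$ and $0.73$. These values come from fits over a limited range of $\eps$, and the MEM was validated on a model. The question remained whether the fluid equations permit $\nu<1/2$ at all.

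The closest theoretical work is that of Li, Xi, and Gunton \cite{LXG}. They applied a random-phase approximation and a scaling ansatz to the power balance of a generalized SH model without rotation. This gave a linear relation between the power, $\eps$, and $\xi^{-2}$, from which they inferred $\nu\geq1/2$. The use of power balances goes back to Malkus and Veronis \cite{MV}. For the SH model of Ref.~\cite{CMT} the balance is elementary. Multiplying that equation by its field $\psi$ and averaging gives
\begin{equation}
\av{[(\nabla^2+1)\psi]^2}+g_1\av{\psi^4}+g_3\av{|\nabla\psi|^4}=\tilde\eps\av{\psi^2},
\label{eq:SH}
\end{equation}
where $\tilde\eps\propto\eps$. This bounds the width of the SF if $g_1,g_3\geq0$.

The same step fails for the rotating fluid. The Coriolis force does no work, so the energy balance does not detect the shift of $R_c$ with rotation. The effective cubic term is nonlocal \cite{Roberts}, involves a mean flow, and has no evident sign. Approximation theorems for GL equations \cite{Schneider,BS} follow modulations of prescribed carrier waves for times of order $1/\eps$, while domain chaos involves all orientations and unlimited times.

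In Sect.~\ref{sec:moments} we state a sum rule for the Boussinesq equations and two inequalities that accompany it. In Sect.~\ref{sec:modes} we separate the critical modes from the damped ones and derive their power balance. In Sect.~\ref{sec:quartic} we show that the quartic term of this balance is controlled, for an arbitrary pattern, by the classical coupling between just two sets of rolls. This is the main new step, and it completes the proof. In Sect.~\ref{sec:scaling} we deduce the restrictions on $\nu$, $\beta$, $\mu$, and the line shape. Finally, in Sect.~\ref{sec:image}, we calculate the effect of the image size on the FT and explain why a method such as the MEM avoids it.

\section{\label{sec:moments}Moments of the Structure Factor}

We measure length in units of the layer thickness, time in units of the vertical thermal diffusion time, and temperature in units of the applied difference. The velocity $\bu$ and the temperature deviation $\theta$ obey
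\begin{equation}
\begin{split}
\partial_t\bu+\bu\cdot\nabla\bu&=-\nabla p+\Pr\,(\nabla^2\bu-2\Omega\,\hat z\times\bu+R\theta\hat z),\qquad \nabla\cdot\bu=0,\\
\partial_t\theta+\bu\cdot\nabla\theta&=\nabla^2\theta+u_z,
\end{split}
\label{eq:B}
\end{equation}
with $\bu=0$ and $\theta=0$ at $z=\pm1/2$. Here $\Pr$ is the Prandtl number and $\Omega$ is the rotation rate in viscous units. All fields are horizontally periodic, with arbitrary periods. Side walls and the centrifugal force are not included.

We assume the usual stationary onset, whose range in $\Pr$ and $\Omega$ is known from linear stability calculations \cite{Chandra,CK}. Precisely, $R_c$ is the minimum of the stationary neutral curve. At $R_c$ all normal modes $e^{i\bk\cdot\mathbf x+\lambda t}$ have $\mathrm{Re}\,\lambda<0$, except for an algebraically simple eigenvalue $\lambda=0$ at $k=|\bk|=k_c>0$. The temperature of this mode has a nonzero vertical average, and its growth rate satisfies
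\begin{equation}
\tau_0\lambda=\eps-\xi_0^2(k-k_c)^2+\cdots,\qquad \tau_0,\ \xi_0>0 .
\label{eq:lin}
\end{equation}

We take the pattern to be $\psi=\int\theta\,dz$, which is what a shadowgraph records up to its transfer function. For two sets of critical rolls at an angle $\alpha$, write $\psi\simeq A_1e^{i\bk_1\cdot\mathbf x}+A_2e^{i\bk_2\cdot\mathbf x}+\mathrm{c.c.}$ The standard expansion \cite{KL} defines the Landau coefficients through
\begin{equation}
\tau_0\dot A_1=\eps A_1-g_0|A_1|^2A_1-g(\alpha)|A_2|^2A_1 ,
\label{eq:Landau}
\end{equation}
and the corresponding equation for $A_2$ contains $g(-\alpha)$. Let $g_{\min}$ and $g_{\max}$ be the infimum and supremum of $[g(\alpha)+g(-\alpha)]/2$ over $0<\alpha<\pi$. No restriction is placed on the antisymmetric part of $g$, which drives the roll switching.

We consider solutions $U=(\bu,\theta)$ that are smooth, with bounded derivatives, for $t\geq0$. Their amplitude is
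\[
\delta=\sup\,(|U|+|\nabla_hU|),
\]
where $\nabla_h$ is the horizontal gradient. Angular brackets denote the average over volume and time. If a time average does not converge, a fixed generalized (Banach) limit is used. We set
\begin{equation}
P=\av{\psi^2},\qquad I=\frac{\av{\psi^4}}{\av{\psi^2}} .
\end{equation}
The SF is $S(\bk)=\av{|\hat\psi_\bk|^2}$, and an overbar denotes the average with weight $S/P$. Two measures of its width are
\begin{equation}
\sigma_c^2=\overline{(k-k_c)^2},\qquad s^2=\frac{\overline{(k^2-k_c^2)^2}}{4k_c^2}.
\end{equation}
The usual variance is $\sigma^2=\sigma_c^2-(\overline k-k_c)^2\leq\sigma_c^2$.

\medskip\noindent\textbf{Theorem.} \emph{Let $\Pr$ and $\Omega$ satisfy the assumption on the onset, and let $f$ be the bounded function defined in Eq.~\ref{eq:f} below. For every $\eta>0$ there are constants $\delta_0>0$ and $C$, depending only on $\Pr$, $\Omega$, and $\eta$, with the following property. Every solution with $0<\eps\leq\delta_0^2$, $\delta\leq\delta_0$, and $P>0$ satisfies}
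\begin{equation}
\left|\,\xi_0^2\sigma_c^2+\frac{\av{\psi^2f(-\nabla_h^2)\psi^2}}{P}-\eps\,\right|\leq\eta(\eps+I),
\label{eq:sum}
\end{equation}
\begin{equation}
\eps-\frac{g_{\max}}{6}I-\eta(\eps+I)\ \leq\ \xi_0^2\sigma_c^2\ \leq\ \eps-\frac{g_{\min}}{6}I+\eta(\eps+I),
\label{eq:bracket}
\end{equation}
\emph{and, for every lag $t'\geq0$,}
\begin{equation}
\av{[\psi(t+t')-\psi(t)]^2}\leq C(\eps+I)(1+t')P .
\label{eq:time}
\end{equation}
\emph{Equations \ref{eq:sum} and \ref{eq:bracket} also hold with $s$ in place of $\sigma_c$.}

\medskip
The threshold $\delta_0$ is independent of $\eps$ and of the sample size. We therefore do not assume that the amplitude is of order $\eps^{1/2}$, nor that the pattern has any particular length or time scale. As a check on the factor $1/6$, the SH model with $g_3=0$ has $g_{\min}=g_{\max}=6g_1$, and Eq.~\ref{eq:bracket} then takes the form of Eq.~\ref{eq:SH}.

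\section{\label{sec:modes}Power balance of the critical modes}

We write Eq.~\ref{eq:B} as
\begin{equation}
\partial_tU=\Lc U+\eps\Lc'U+N(U,U),
\end{equation}
where $\Lc$ is the linear operator at $R_c$, $\Lc'U=(\Pr R_c\theta\hat z,0)$, and $N(U,V)=-\bu\cdot\nabla V$. Equations are tested against solenoidal fields that vanish at the plates, which removes the pressure. The $L^2$ product in $z$ is denoted by $(\cdot,\cdot)$, and
\[
\|Y\|=\av{|Y|^2}^{1/2},\qquad \|Y\|_*=\|Y\|+\|\nabla_hY\| .
\]
Constants written as $C$ or $O(\cdot)$ depend only on $\Pr$, $\Omega$, and $\eta$.

Let $\rho>0$ be small. It will be fixed in terms of $\eta$ in Sect.~\ref{sec:quartic}. For $|k-k_c|<2\rho$ the critical eigenvalue of $\Lc$ continues to a simple eigenvalue $\lambda(k)$. Its eigenfunction $\phi$ and adjoint eigenfunction $\phi^\dagger$ are smooth in $\bk$ and $z$. The equations are real and invariant under rotations about $\hat z$, so $\lambda$ is real and
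\begin{equation}
\phi=(iu_\parallel\bk+iu_\perp J\bk,\ W,\ \Theta),
\label{eq:phi}
\end{equation}
with real profiles that depend on $z$ and $k$. Here $J$ is the horizontal rotation by $90^\circ$. The adjoint has the same form. We normalize by $\int\Theta\,dz=1$ and $(\phi^\dagger,\phi)=1$.

The reflection $(\bu_h,u_z,\theta)(z)\mapsto(\bu_h,-u_z,-\theta)(-z)$ commutes with $\Lc$ and $N$. We call a field even if the reflection preserves it and odd if the reflection reverses it. The temperature of an even field has zero vertical average. Since $\lambda$ is simple, $\phi$ and $\phi^\dagger$ are therefore odd.

We now introduce a mode filter, as in Ref.~\cite{Schneider}. Let $0\leq\chi(k)\leq1$ be smooth, equal to one for $|k-k_c|\leq\rho/2$, and zero for $|k-k_c|\geq\rho$. Define the scalar amplitude $a=\Ec U$ and the fields $U_c$, $U^\dagger$, and $V$ by
\begin{equation}
\hat a=\chi\,(\phi^\dagger,\hat U),\qquad \hat U_c=\phi\,\hat a,\qquad \hat U^\dagger=\chi\phi^\dagger\hat a,\qquad V=U-U_c .
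\end{equation}
The velocity components of $U_c$ and $V$ are $\bu_c$ and $\bv$. With $M=\nabla_h^2+k_c^2$ we set
\begin{equation}
P_a=\av{a^2},\qquad D=\av{(Ma)^2},\qquad F=\av{a^4},\qquad X=D+F+\eps P_a,\qquad \gamma=\delta+\eps^{1/2}.
\end{equation}

A smooth Fourier multiplier of compact support is convolution with an integrable kernel. Its norm on $L^p$ is thus bounded independently of the periods. We use the following consequence throughout. If $m$ is smooth near the support of $\chi$, then
\begin{equation}
\sup|m(\nabla)a|\leq C\delta,\qquad \av{|m(\nabla)a|^4}\leq CF,\qquad \|m(\nabla)Ma\|\leq CD^{1/2}.
\label{eq:mult}
\end{equation}

To treat the damped modes, let $0\leq\chi_1(k)\leq1$ be a smooth cutoff with $\chi_1(k_c)=1$ that vanishes wherever $\chi\neq1$. Put $\Lt=\Lc-\chi_1\phi\,(\phi^\dagger,\cdot)$. All eigenvalues of $\Lt$ have negative real parts. Moreover $\Lt V=\Lc V$, and $\Lt=\Lc$ on even fields.

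\medskip\noindent\textbf{Lemma 1.} \emph{Let $Y$ be solenoidal, vanish at the plates, and have bounded derivatives. If $\partial_tY=\Lt Y+G_0+\nabla\cdot G_1$, then}
\begin{equation}
\|Y\|_*+\|\nabla Y\|_*\leq C(\|G_0\|_*+\|G_1\|_*).
\end{equation}
\emph{The same estimate holds if the time derivative is omitted, and $\Lt$ is invertible.}

\medskip\noindent\emph{Proof.} Consider $(i\omega-\Lt)Y=G$ for one wave vector $\bk$ and real $\omega$. In this proof $Y=(\bu,\theta)$, $|\cdot|$ is the $L^2$ norm in $z$, and $\nabla=(i\bk,\partial_z)$. The real and imaginary parts of the product with $Y$ give
\begin{align}
\Pr|\nabla\bu|^2+|\nabla\theta|^2&\leq C|\theta||u_z|+C\chi_1|Y|^2+|(Y,G)|,\label{eq:re}\\
|\omega||Y|^2&\leq C|Y|^2+|(Y,G)|.\label{eq:im}
\end{align}
For large $k$ we have $|\theta||u_z|\leq k^{-2}|\nabla\theta||\nabla\bu|$. For small $k$, incompressibility gives $|u_z|\leq|\partial_zu_z|\leq k|\nabla\bu|$. In both cases $\chi_1=0$, and Eq.~\ref{eq:re} yields $|\nabla Y|^2\leq C|(Y,G)|$. For large $|\omega|$ the two inequalities together yield the same. Thus, outside a compact set of $(\bk,\omega)$ on which $\bk\neq0$,
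\[
|\nabla Y|\leq C|G|_{-1},
\]
where $|\cdot|_{-1}$ is the norm dual to $|\nabla\cdot|$.

Suppose that no such bound held on the compact set. There would be a sequence with $|\nabla Y_n|=1$ and $|G_n|_{-1}\to0$. Along a subsequence $(\bk_n,\omega_n)$ converges, and $Y_n$ converges in $L^2$ to a limit that is nonzero by Eq.~\ref{eq:re}. For $\bk\neq0$ the solenoidal test fields are parametrized continuously by their vertical velocity and vorticity, so we may pass to the limit in the equation. The limit is an eigenfunction of $\Lt$ with an imaginary eigenvalue, which is impossible. Hence the bound is uniform, and invertibility follows from the Fredholm alternative.

Now multiply $Y$ by a function of time that vanishes outside $(0,T)$ and equals one on $[1,T-1]$, and apply Parseval's identity in $\mathbf x$ and $t$. The cutoff contributes an amount bounded in $T$, which drops out of the average. Applying the result to $Y$ and to $\nabla_hY$ proves the lemma. $\square$

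\medskip
We split the nonlinearity as $N(U,U)=N_c+N_1$, where
\begin{equation}
N_c=N(U_c,U_c),\qquad N_1=-\nabla\cdot(\bu\otimes V+\bv\otimes U_c).
\end{equation}
The tensor in $N_1$ has $\|\cdot\|_*$ norm at most $C\delta\|V\|_*$. Since $N_c$ is even, $\Ec N_c=0$. Therefore
\begin{equation}
\partial_ta=\lambda a+\eps\Ec\Lc'U+\Ec N_1 .
\label{eq:a}
\end{equation}
Using $|\lambda|\leq C|k^2-k_c^2|$ we find
\begin{equation}
\|\partial_ta\|\leq C\big(D^{1/2}+\eps P_a^{1/2}+\gamma\|V\|_*\big).
\end{equation}

The damped field slaved to $a$ is $V_s=-\Lt^{-1}N_c$, and it is even. Lemma 1 and Eq.~\ref{eq:mult} give $\|V_s\|_*\leq CF^{1/2}$ and $\|\partial_tV_s\|_*\leq C\delta\|\partial_ta\|$. The remainder $Z=V-V_s$ obeys
\begin{equation}
\partial_tZ=\Lt Z+(1-\phi\,\Ec)(\eps\Lc'U+N_1)-\partial_tV_s .
\end{equation}
By Lemma 1,
\[
\|Z\|_*+\|\nabla Z\|_*\leq C\big(\eps P_a^{1/2}+\delta D^{1/2}+\gamma\|V\|_*\big).
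\]
We insert $\|V\|_*\leq CF^{1/2}+\|Z\|_*$ and absorb the last term for small $\gamma$. This leaves
\begin{equation}
\|V\|_*\leq CX^{1/2},\qquad \|Z\|_*+\|\nabla Z\|_*\leq C\gamma X^{1/2}.
\label{eq:VZ}
\end{equation}

Next we multiply Eq.~\ref{eq:a} by $a$ and average. The left side vanishes. First-order perturbation theory gives $(\phi^\dagger,\Lc'\phi)=1/\tau_0$ at $k_c$, so that
\begin{equation}
\eps\av{a\,\Ec\Lc'U}=\eps P_a/\tau_0+O(\eps P_a^{1/2}X^{1/2})=\eps P_a/\tau_0+O(\gamma X).
\end{equation}
In the last term, $\av{a\,\Ec N_1}=\av{U^\dagger\cdot N_1}$ and $N_1=N(U_c,V)+N(V,U_c)+N(V,V)$. After an integration by parts, $N(V,V)$ contributes $O(\delta\|V\|^2)$. The other two parts contribute $\av{N^\dagger\cdot V}$, with
\begin{equation}
N^\dagger=\bu_c\cdot\nabla U^\dagger-\Big(\sum_{j=1}^4U_j^\dagger\nabla U_{c,j},\ 0\Big).
\end{equation}
Because $\|N^\dagger\|\leq CF^{1/2}$, replacing $V$ by $V_s$ costs $O(\gamma X)$. We arrive at the power balance
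\begin{equation}
-\tau_0\av{a\lambda a}+Q=\eps P_a+O(\gamma X),\qquad Q=\tau_0\av{N^\dagger\cdot\Lt^{-1}N_c}.
\label{eq:balance}
\end{equation}

\section{\label{sec:quartic}The quartic term and the Landau coefficients}

We first express $Q$ through $a^2$ alone. Let us freeze the profiles of $\chi\phi^\dagger$ and $\phi$ at $k=k_c$, so that $U_c$ becomes $(u_\parallel\nabla a+u_\perp J\nabla a,\ Wa,\ \Theta a)$, and similarly for $U^\dagger$. The discarded parts are smooth multipliers applied to $Ma$. By Eq.~\ref{eq:mult}, $N_c$ and $N^\dagger$ change by $O(\delta D^{1/2})$ in norm.

After this replacement, the vertical and temperature components of $N_c$ and $N^\dagger$ are combinations of $a^2$ and $|\nabla a|^2$. Their horizontal components are combinations of $a\nabla a$, $H\nabla a$, $HJ\nabla a$, and the images of these under $J$, where $H$ is the Hessian of $a$. All coefficients depend only on $z$. Since $HJ+JH=(\nabla^2a)J$, we have
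\begin{equation}
\begin{split}
|\nabla a|^2&=(\tfrac12\nabla^2+k_c^2)a^2-aMa,\qquad a\nabla a=\tfrac12\nabla a^2,\\
H\nabla a&=\tfrac12\nabla|\nabla a|^2,\qquad HJ\nabla a=J\big[(Ma)\nabla a-k_c^2a\nabla a-H\nabla a\big].
\end{split}
\end{equation}
Every term containing $Ma$ is again $O(\delta D^{1/2})$. Up to errors of this size, the Fourier coefficients of $N_c$ and $N^\dagger$ are thus $n(\bq)\widehat{a^2}(\bq)$ and $n^\dagger(\bq)\widehat{a^2}(\bq)$. The vectors $n$ and $n^\dagger$ are polynomial in $\bq$ and covariant under rotations. The vector $n$ is an even field, and its horizontal components vanish at $\bq=0$.

We define
\begin{equation}
f(q^2)=\tau_0\,\mathrm{Re}\,\big(n^\dagger(\bq),\ \Lc(\bq)^{-1}n(\bq)\big)\qquad(q\leq3k_c),
\label{eq:f}
\end{equation}
and $f=0$ for larger $q$. The inverse is taken on even fields, where it exists even at $q=k_c$. Hence $f$ does not depend on $\rho$. The spectrum of $a^2$ lies in $q\leq2(k_c+\rho)$, and we obtain
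\begin{equation}
Q=\av{a^2f(-\nabla^2)a^2}+O(\delta X).
\label{eq:Qf}
\end{equation}

The function $f$ is continuous for $0<q\leq3k_c$. At $q=0$ the mean flow might be expected to produce a discontinuity, but it does not. Indeed, let $(\bu,\theta)=\Lc^{-1}n$, which is bounded in $H^1$ by Lemma 1. The horizontal forcing is $O(q)$, and $|u_z|\leq q|\nabla\bu|$. The energy identity for the momentum equation then gives $|\nabla\bu|=O(q)$. As $q\to0$, the velocity tends to zero and $\theta$ tends to the solution of $\theta''=n_\theta(0)$. These are their values at $\bq=0$.

We now relate $f$ to Eq.~\ref{eq:Landau}. For two sets of critical rolls $Ma=0$, and Eq.~\ref{eq:Qf} has no error term. In this case $V_s$ is the second-order field of the standard expansion, so
\[
Q=2g_0(|A_1|^4+|A_2|^4)+2[g(\alpha)+g(-\alpha)]\,|A_1A_2|^2 .
\]
Put $y_0=4k_c^2$ and $y=|\bk_1+\bk_2|^2=2k_c^2(1+\cos\alpha)$. Evaluating Eq.~\ref{eq:Qf} directly gives
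\[
Q=4f(0)(|A_1|^2+|A_2|^2)^2+2f(y_0)(|A_1|^4+|A_2|^4)+8[f(y)+f(y_0-y)]\,|A_1A_2|^2 .
\]
With the notation $G_f(y)=f(0)+f(y)+f(y_0-y)$, comparison shows that
\begin{equation}
g_0=G_f(0),\qquad g(\alpha)+g(-\alpha)=4G_f(y).
\label{eq:gG}
\end{equation}

The Landau coefficients thus determine only $G_f$, and $f$ may change sign even when $G_f>0$. The next lemma shows that the undetermined part of $f$ is irrelevant for any pattern. It is an algebraic form of the familiar fact that four wave vectors on a circle with zero sum form two opposite pairs, a fact that also underlies Zygmund's $L^4$ inequality \cite{Zygmund}.

\medskip\noindent\textbf{Lemma 2.} \emph{If $h$ is a polynomial with $G_h\equiv0$, then $|\av{a^2h(-\nabla^2)a^2}|\leq C_h\,\delta D^{1/2}F^{1/2}$.}

\medskip\noindent\emph{Proof.} The average is a sum of products $\hat a_{\bk_1}\hat a_{\bk_2}\hat a_{\bk_3}\hat a_{\bk_4}$ over $\bk_1+\bk_2+\bk_3+\bk_4=0$. After symmetrization the weight is $[h(y_1)+h(y_2)+h(y_3)]/3$, where $y_j=|\bq_j|^2$ and $\bq_j=\bk_1+\bk_{j+1}$. Let $m_i=k_i^2-k_c^2$. We call a polynomial in the wave vectors negligible if it is a sum of polynomial multiples of the $m_i$. Direct expansion gives
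\begin{equation}
y_1+y_2+y_3-y_0=\sum_im_i,\qquad 2\,\bq_1\cdot\bq_2=m_1-m_2-m_3+m_4 ,
\end{equation}
with similar expressions for $\bq_1\cdot\bq_3$ and $\bq_2\cdot\bq_3$.

The three vectors $\bq_j$ lie in a plane, so their Gram determinant vanishes. The off-diagonal entries of the Gram matrix are negligible. Hence the product $y_1y_2y_3$ of its diagonal entries is negligible.

Up to negligible terms we may replace $y_3$ by $y_0-y_1-y_2$. The polynomial $h(y_1)+h(y_2)+h(y_0-y_1-y_2)$ vanishes when any one of its three arguments is zero, because $G_h\equiv0$. It is therefore divisible by $y_1y_2(y_0-y_1-y_2)$, and so it is negligible.

It follows that the average is a finite sum of averages of four factors. One factor is a derivative of $Ma$, and the other three are derivatives of $a$. H\"older's inequality with exponents $2,4,4,\infty$ and Eq.~\ref{eq:mult} give the result. $\square$

\medskip
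We use this freedom to replace $f$ by a function with known bounds. For a constant $c$, let
\begin{equation}
T_cf(y)=c+\frac{y}{y_0}\,[G_f(y)-3c].
\end{equation}
Since $G_f(y)=G_f(y_0-y)$, we have $G_{T_cf}=G_f$. By Eq.~\ref{eq:gG}, $g_{\min}/2\leq G_f\leq g_{\max}/2$ on $[0,y_0]$. On this interval, therefore, $T_cf\geq c$ for $c=g_{\min}/6$, and $T_cf\leq c$ for $c=g_{\max}/6$.

Choose a polynomial $f_1$ with $|f_1-f|\leq\eta$ on $[0,y_0]$. For either value of $c$, put $h=T_cf_1-f_1$. Then $h$ is a polynomial with $G_h\equiv0$, and $|f+h-T_cf|\leq4\eta$ on $[0,y_0]$. By continuity, the corresponding bound $f+h\geq c-5\eta$ or $f+h\leq c+5\eta$ holds for $0\leq y\leq4(k_c+\rho)^2$ if $\rho$ is small. Parseval's identity and Lemma 2 now give
\begin{equation}
\Big(\frac{g_{\min}}6-5\eta\Big)F-C\delta X\ \leq\ \av{a^2f(-\nabla^2)a^2}\ \leq\ \Big(\frac{g_{\max}}6+5\eta\Big)F+C\delta X .
\label{eq:coercive}
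\end{equation}

We can now complete the proof of the theorem. It suffices to consider small $\eta$. Having chosen $f_1$, we fix $\rho$ so small that Eq.~\ref{eq:coercive} holds and that the three quantities
\[
-\tau_0\lambda,\qquad \xi_0^2(k-k_c)^2,\qquad \xi_0^2(k^2-k_c^2)^2/4k_c^2
\]
agree within factors $1\pm\eta$ on the support of $\chi$. This fixes all constants $C$. We then take $\delta_0$ so small that $C\gamma\leq\eta$ for each of them. Equations \ref{eq:balance} and \ref{eq:Qf} become
\begin{equation}
\Big|\frac{\xi_0^2}{4k_c^2}D+\av{a^2f(-\nabla^2)a^2}-\eps P_a\Big|\leq C_0\eta X,
\label{eq:final}
\end{equation}
where $C_0$ denotes constants independent of $\eta$. The same holds with $D/4k_c^2$ replaced by $\|(|\nabla|-k_c)a\|^2$. Because $f$ is bounded, Eq.~\ref{eq:final} implies $X\leq C_0(\eps P_a+F)$.

It remains to pass from $a$ to $\psi$. The even field $V_s$ does not contribute to $\psi$, so $r=\psi-a$ is the vertical average of the temperature of $Z$. By Eqs.~\ref{eq:mult} and \ref{eq:VZ},
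\begin{equation}
\|r\|+\|\nabla^2r\|\leq C\gamma X^{1/2},\qquad \|\psi^2-a^2\|\leq C\delta\|r\| .
\end{equation}
Replacing $a$ by $\psi$ thus changes each of $\eps P_a$, $D$, $\|(|\nabla|-k_c)a\|^2$, $F$, and $\av{a^2fa^2}$ by $O(\gamma X)$. In particular,
\begin{equation}
X\leq C_0(\eps+I)P .
\label{eq:X}
\end{equation}
We divide Eqs.~\ref{eq:coercive} and \ref{eq:final} by $P$ and absorb $C_0$ into the arbitrary number $\eta$. This proves Eqs.~\ref{eq:sum} and \ref{eq:bracket}.

For the time dependence, we evaluate Eq.~\ref{eq:a} at $t+t'$, multiply by $a(t)$, and average. Averages are invariant under shifts of time. The three terms on the right are therefore bounded by $CD$, by $C\eps P_a^{1/2}(P_a^{1/2}+\|V\|)$, and by $C(F^{1/2}\|V\|+\delta\|V\|^2)$. Each is $O(X)$. Integrating over $t'$ gives $\|a(t+t')-a(t)\|^2\leq CXt'$. Adding the contribution of $r$ and using Eq.~\ref{eq:X} proves Eq.~\ref{eq:time}. $\square$

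\section{\label{sec:scaling}Scaling of the half-width and of the line shape}

Suppose first that $g_{\min}>0$. The upper bound in Eq.~\ref{eq:bracket} reads
\begin{equation}
\xi_0^2\sigma_c^2+\Big(\frac{g_{\min}}{6}-\eta\Big)I\leq(1+\eta)\,\eps .
\label{eq:main}
\end{equation}
For $\eta<g_{\min}/6$ this gives $P\leq I=O(\eps)$. It also bounds the length $\overline\xi=1/\sigma$ obtained from the variance:
\begin{equation}
\overline\xi\geq\frac{1}{\sigma_c}\geq\frac{\xi_0}{\sqrt{(1+\eta)\eps}} .
\label{eq:xibar}
\end{equation}
The constant in the bound on $\sigma_c$ cannot be improved. The classical steady rolls next to the neutral curve have $I\ll\eps$ and $\xi_0^2(k-k_c)^2\simeq\eps$.

The condition $g_{\min}>0$ involves only linear boundary-value problems in $z$. It holds at every $\Omega$ if $\Pr$ is large enough, and hence in the regime studied by K\"uppers and Lortz. To see this, note that $\phi$ at $k_c$ does not depend on $\Pr$. The adjoint is proportional to $(\check\bu/\Pr R_c,\ \Theta)$, where $\check\bu$ is the velocity of Eq.~\ref{eq:phi} with $u_\perp$ reversed. As $\Pr\to\infty$, the temperature component of $n^\dagger$ becomes proportional to $-n_\theta$, and its velocity component becomes a gradient. Equation \ref{eq:f} then reduces to
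\begin{equation}
f=\frac{\big(\vartheta,(-\nabla^2-R_c\mathcal K)\vartheta\big)}{\int W\Theta\,dz}+O(1/\Pr),\qquad (\nabla^2+R_c\mathcal K)\vartheta=n_\theta ,
\end{equation}
uniformly for $q\leq3k_c$. Here $\mathcal K\vartheta$ is the vertical velocity of the rotating Stokes flow driven by the force $\vartheta\hat z$.

Taking the adjoint of $\mathcal K$ reverses $\Omega$, and a mirror reflection restores it, so $\mathcal K$ is symmetric. Since $R_c$ is the minimum of the neutral curve, the numerator is non-negative. At $q=0$ it is positive, because $n_\theta(0)=-(W\Theta)'$ and $\int W\Theta\,dz=\int(\Theta'^2+k_c^2\Theta^2)\,dz>0$. Thus $G_f>0$ for large $\Pr$.

We have not evaluated $g_{\min}$ at the value $\Pr=0.87$ of Ref.~\cite{BA}. Whatever its sign, Eq.~\ref{eq:bracket} gives $\sigma_c^2=O(\eps)$ as soon as $I=O(\eps)$. That is the case if $P\propto\eps$, as measured in Ref.~\cite{BA}, and if the flatness $\av{\psi^4}/\av{\psi^2}^2$ stays bounded. In the rest of the paper we assume either $g_{\min}>0$ or $I=O(\eps)$.

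The half-width is bounded without any assumption about the line shape. Let $\mathcal P(k)\propto kS(k)$ be the probability density of $k$. It may be taken in any limit of large samples in which a density exists. It may also be a histogram, in which case the bin width is to be added to $\sigma$. Among densities with a given maximum $\mathcal P_{\max}$ the uniform one has the least variance, so $\mathcal P_{\max}\geq1/(\sqrt{12}\,\sigma)$. The set on which $\mathcal P\geq\mathcal P_{\max}/2$ has length at most $2/\mathcal P_{\max}$. The inverse half-width at half-height therefore satisfies
\begin{equation}
\xi\geq\mathcal P_{\max}\geq\frac{1}{\sqrt{12}\,\sigma}\geq c\,\eps^{-1/2}
\label{eq:hw}
\end{equation}
with a constant $c>0$. The peak height $B\propto P\,\mathcal P_{\max}$ is then at least of order $P\eps^{-1/2}$. Equation \ref{eq:time} shows that the autocorrelation of $\psi$ needs a time of order $1/\eps$ or more to fall to one half. Let the inverse of this time define $\mu$. If asymptotic power laws exist, we conclude that
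\begin{equation}
\nu\geq\tfrac12,\qquad \mu\geq1,\qquad\text{and}\qquad \beta\leq\tfrac12\ \ \text{when } P\propto\eps .
\label{eq:exponents}
\end{equation}

The tails of the SF are restricted as well. Suppose that $\xi\propto\eps^{-1/2}$, and that the distribution of $x=(k-k_0)\xi$, with $k_0$ the peak position, tends to a scaling function as $\eps\to0$. The variance of $x$ is $\xi^2\sigma^2$, which is bounded. By Fatou's lemma the scaling function has a finite variance. This excludes $1/(1+x^2)$, which is the scaling limit of both the Lorentzian and the SH forms. Becker and Ahlers found that the SH form represents their data well when normalized over $|x|\leq3$ \cite{BA}, but it cannot extend to all $x$. The relation $\overline\xi\sim\xi^{1/2}$ that they derived for these forms therefore cannot hold near onset when $\nu=1/2$.

No lower bound $\sigma^2\geq c\,\eps$ is true for all solutions, since ideal rolls violate it. The theorem does provide a criterion. The variance is of exact order $\eps$ whenever, for a fixed $c>0$ and small enough $\delta_0$,
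\begin{equation}
\frac{g_{\max}}{6}I+\xi_0^2(\overline k-k_c)^2\leq(1-c)\,\eps .
\label{eq:criterion}
\end{equation}
If the first term is replaced by the quartic term of Eq.~\ref{eq:sum}, the criterion becomes necessary as well as sufficient. We have not proved that the chaotic attractor satisfies it.

\section{\label{sec:image}Finite image size effect}

The quantity $I$ in Eq.~\ref{eq:bracket} is determined by the histogram of $\psi$, so that inequality is unaffected by the size of the image. The FT estimate is affected, and an elementary calculation shows how. We ignore pixelation and detector noise.

Let $w$ be a real window on a square of side $\ell$. We assume that it has the symmetry of the square and vanishes with its gradient at the border, as the Hann window does. Averaged over time and over the position of the image, the FT estimate is the convolution of $S$ with $|\hat w|^2$. The measured wave vector is thus a sum $\mathbf K=\bk+\bq$ of independent variables. The odd moments of $\bq$ vanish, and
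\begin{equation}
\overline{q_iq_j}=\frac{m_2}{2}\delta_{ij},\qquad m_2=\frac{\int|\nabla w|^2}{\int w^2},\qquad \overline{q^4}=m_4=\frac{\int(\nabla^2w)^2}{\int w^2}.
\end{equation}
Expanding $K^2=k^2+2\bk\cdot\bq+q^2$ gives
\begin{equation}
\overline{k^2}=\overline{K^2}-m_2,\qquad
\mathrm{Var}\,k^2=\mathrm{Var}\,K^2-2m_2\overline{k^2}-(m_4-m_2^2).
\label{eq:deconv}
\end{equation}
These relations recover $s$, and also the width $\Sigma^2=\mathrm{Var}\,k^2/4\overline{k^2}$, exactly from the measured moments for any $\ell$. They need no fit or iteration.

Without the correction, the measured width is
\begin{equation}
\Sigma_w^2=\frac{\Sigma^2+\Delta}{1+m_2/\overline{k^2}},\qquad
\Delta=\frac{m_2}{2}+\frac{m_4-m_2^2}{4\overline{k^2}}\geq\frac{\pi^2}{\ell^2}.
\end{equation}
The last inequality follows from the lowest Dirichlet eigenvalue of the square. Cross et al.\ used a sum in quadrature of this kind as an empirical fit \cite{CLM}. The theorem gives $\Sigma^2=O(\eps)$, so at fixed $\ell$ the FT width tends to a nonzero constant at onset for every state considered here. If $\Sigma^2\propto\eps$ and $\overline{k^2}$ is constant, the apparent exponent is
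\begin{equation}
\nu_{\rm eff}=\frac{d\ln\Sigma_w}{d\ln\eps}=\frac12\,\frac{\Sigma^2}{\Sigma^2+\Delta}.
\end{equation}
It falls from $1/2$ to $0$ as onset is approached, and passes through $1/4$ at $\Sigma^2=\Delta$.

The MEM escapes this saturation because it is constrained to reproduce the autocorrelation of $\psi$ at short distances. The moments $\overline{k^2}$ and $\overline{k^4}$ are derivatives of the autocorrelation at the origin. Any non-negative spectrum that reproduces the autocorrelation in a neighborhood of the origin therefore has the true value of $s$. Since $\sigma\leq2s$, its half-width is $O(\eps^{1/2})$ by Eq.~\ref{eq:hw}. Such an estimate cannot give an asymptotic exponent below $1/2$, although its half-width need not equal the true one.

\section{Summary and Conclusion}

We derived a sum rule for the width of the SF from the rotating Boussinesq equations with rigid plates. It applies to all patterns of small amplitude, uniformly in the sample size. Its quartic term is bounded above and below by the Landau coupling of two sets of rolls, which confines the width between two expressions in the single-pixel statistic $I$.

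When the symmetrized coupling is positive, or when $I=O(\eps)$, the correlation length and the correlation time diverge at least as fast as the GL model predicts. Becker and Ahlers concluded from data and model simulations that $\nu\simeq1/4$ is not the true exponent. Within the equations studied here this is now a theorem, and every exponent below $1/2$ is excluded along with it. The distortion by the image that they identified can be removed exactly from the moments by Eq.~\ref{eq:deconv}.

The smallness of the amplitude is a hypothesis, and we have not computed $\delta_0$. The results therefore concern the limit of small $\eps$ and are not a numerical test of existing data. Side walls and the centrifugal force were omitted. The opposite inequality $\nu\leq1/2$ remains unproved for domain chaos. For the variance, we have reduced it to the criterion of Eq.~\ref{eq:criterion} and its exact form, which can be tested in an experiment or a simulation.

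\end{document}
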